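\documentclass[reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.4in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\sHom}{\mathcal{H}om}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\Lef}{Lef}
\DeclareMathOperator{\Leff}{Leff}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Extendability of foliations via the conormal sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Holomorphic foliations, extension of foliations, unfoldings}
\subjclass[2020]{32S65, 14D15, 14B20}

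\begin{document}

\begin{abstract}
When is a codimension $1$ foliation on a divisor $X\subseteq Y$ the restriction of a foliation on $Y$? Perrella and Velazquez gave a cohomological criterion for foliations with unobstructed singularities. We give a short proof of their theorem, under the same hypotheses, in the algebraic and analytic settings. At each order it is enough to lift a line bundle that has already been constructed through the conormal sequence, and a single linear equation decides which liftings are allowed.
\end{abstract}

\maketitle

\section{Introduction}

A foliation can be restricted to any subvariety that is generically transverse to it. The extension problem asks for the converse: given a foliation $\F$ on $X$ and an embedding $X\subseteq Y$, one looks for a foliation on $Y$ with restriction $\F$. For subvarieties of projective space the question appears in \cite[Section 2.1]{Cer}, and criteria in terms of degrees can be found in \cite{Fig,FKLM}. When $X$ is a fiber of a family, an extension is an unfolding in the sense of Suwa \cite{Suw81,Suw95}; see \cite{Kim} for a recent treatment of that case by hypercohomology.

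Perrella and Velazquez found a criterion for general divisors, which involves two local notions. A germ of foliation is \emph{unobstructed} if each of its unfoldings of finite order can be continued one order further. The ideal $\I_{\Per}$ of \emph{persistent singularities} \cite{MMQ} consists of the functions $h$ such that $h\,d\omega$ is divisible by $\omega$, where $\omega$ is a local $1$-form defining $\F$. Writing $N_\F$ for the normal bundle of $\F$ and $\Leff(X,Y)$ for the effective Lefschetz condition (Definition \ref{def:leff}), their main result reads as follows.

\begin{theorem}[{\cite[Theorem 1.1]{PV}}]\label{main}
Let $X\subseteq Y$ be a closed embedding of smooth complex varieties, algebraic or analytic, with $\dim Y=\dim X+1$. Let $\F$ be a codimension $1$ foliation on $X$ whose singularities are unobstructed. If $\Leff(X,Y)$ holds and
\[
H^1\big(X,\I_{\Per}\otimes N_\F\otimes N_{X/Y}^{\otimes -n}\big)=0\qquad\text{for all } n\geqslant 1,
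\]
then $\F$ is the restriction of a foliation on $Y$.
\end{theorem}

The purpose of this note is to give a simpler proof. The main difficulty is the passage from the infinitesimal neighborhood $X^{(n-1)}$ to $X^{(n)}$. If $t$ is a local equation of $X$, there are three things to choose: a normal term $h\,d(t^n)$, a tangential term $t^n\eta$, and an extension of the normal bundle of the foliation. In \cite{PV} they are chosen together. This requires a sheaf of principal parts along $\F$, built from an Atiyah class, and a description of its cohomology by a mapping cone. An obstruction theory for distributions is then obtained by \v{C}ech computations, and its integrable part is finally identified with a twist of $\I_{\Per}$ \cite[Lemma 2.21 and Propositions 3.1, 3.6, 3.11, 3.12]{PV}.

We choose only the normal term. An extension of order $n-1$ is a line bundle $L_{n-1}\subseteq\Omega^1_{X^{(n-1)}}$, and choosing the normal term means lifting this inclusion through the conormal sequence
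\[
0\longrightarrow N_{X/Y}^{\otimes -n}\longrightarrow \Omega^1_Y\big|_{X^{(n-1)}}\longrightarrow \Omega^1_{X^{(n-1)}}\longrightarrow 0 .
\]
All the sheaves involved are already known at this stage, and two liftings differ by a section of $N_\F\otimes N_{X/Y}^{\otimes -n}$ by exactness alone. Integrability confines this difference to $\I_{\Per}\otimes N_\F\otimes N_{X/Y}^{\otimes -n}$, and it then determines the tangential term and the next line bundle. Hence principal parts, distributions and transition functions play no role. In the algebraization step we map the $L_n$ directly to the completion of $\Omega^1_Y$, which also removes the Mittag-Leffler argument of \cite[Theorem 4.3]{PV}.

The plan of extending order by order and then applying $\Leff(X,Y)$ is that of \cite{PV}, where the conormal sequence also occurs as a way of writing local formulas. The equation $h\,d\omega=\omega\wedge(\eta-dh)$ and the ideal it defines come from Suwa's theory of first order unfoldings. It is known that this equation implies the remaining integrability condition and that $h$ determines $\eta$ modulo $\omega$; see \cite{Suw95} and \cite[Lemmas 2.16 and 3.3]{PV}. Section \ref{sec:liftings} contains versions of these facts, with proofs. No result of the papers cited so far is used. Beyond basic sheaf theory, we quote only the faithful flatness of analytic over algebraic local rings (in the algebraic case) and Levi's extension theorem (in the analytic case).

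Section \ref{sec:prelim} fixes the notation and the definitions. Section \ref{sec:inf} carries out the step from $X^{(n-1)}$ to $X^{(n)}$, and Section \ref{sec:alg} deduces Theorem \ref{main}.

\section{Preliminaries}\label{sec:prelim}

From now on $Y$ is a smooth connected complex variety, algebraic or analytic and not necessarily compact, and $X\subseteq Y$ is a smooth divisor with ideal sheaf $I$. Thus $I^n/I^{n+1}=N_{X/Y}^{\otimes -n}$. Local computations take place among germs of forms on $Y$ at a point of $X$. We denote by $t$ a local generator of $I$, by $dt^n$ the form $d(t^n)=nt^{n-1}dt$, and by $\overline{\beta}$ the pullback to $X$ of a form or function $\beta$.

\subsection{Infinitesimal neighborhoods}

Let $X^{(n)}\subseteq Y$ be the subspace defined by $I^{n+1}$. Its differential forms are those of $Y$ modulo the ideal $(t^{n+1},dt^{n+1})$ of the exterior algebra. We say that an identity holds \emph{on $X^{(n)}$} if it holds modulo this ideal. On the other hand, a congruence \emph{modulo $t^n$} means that all the coefficients of the difference are divisible by $t^n$. An identity on $X^{(n)}$ implies the congruence modulo $t^n$, which in turn implies the identity on $X^{(n-1)}$.

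The conditions $\overline\beta=0$, $\beta\in(t,dt)$ and $dt\wedge\beta\equiv 0 \pmod t$ are equivalent. Therefore, for $n\geqslant 1$,
\begin{align}
\overline\beta=0\ &\Longleftrightarrow\ dt^n\wedge\beta\equiv 0 \pmod{t^n},\label{eq:a}\\
\overline\beta=0\ &\Longrightarrow\ t^n\beta=0\ \text{ on } X^{(n)}.\label{eq:b}
\end{align}
The conormal sequence of $X^{(n-1)}$ in $Y$ is
\begin{equation}\label{eq:conormal}
0\longrightarrow I^n/I^{n+1}\xrightarrow{\ d\ }\Omega^1_Y/I^n\Omega^1_Y\longrightarrow\Omega^1_{X^{(n-1)}}\longrightarrow 0.
\end{equation}
Its first map sends $ht^n$ to $d(ht^n)\equiv h\,dt^n$, and is injective by \eqref{eq:a}.

\subsection{Extensions of foliations}

A codimension $1$ \emph{foliation} $\F$ on $X$ is an invertible subsheaf $L_0=N_\F^\vee\subseteq\Omega^1_X$ with torsion free quotient, whose local generators $\omega$ satisfy $\omega\wedge d\omega=0$. Its \emph{singularities} are the zeros of $\omega$. Since the quotient is torsion free, the only $1$-forms killed by $\omega\wedge-$ are the multiples of $\omega$. A foliation on $Y$ \emph{restricts to} $\F$ if its local generators along $X$ pull back to generators of $L_0$.

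A $1$-form $\alpha$ is \emph{integrable on $X^{(n)}$} if $\alpha\wedge d\alpha=0$ on $X^{(n)}$. Its multiples are then integrable as well, because $u\alpha\wedge d(u\alpha)=u^2\alpha\wedge d\alpha$.

\begin{definition}\label{def:ext}
An \emph{extension of order $n$} of $\F$ is a submodule $L_n\subseteq\Omega^1_{X^{(n)}}$ locally generated by one form $\alpha$ which is integrable on $X^{(n)}$ and such that $\overline\alpha$ generates $L_0$. It \emph{extends} $L_{n-1}$ if its image in $\Omega^1_{X^{(n-1)}}$ is $L_{n-1}$.
\end{definition}

\begin{remark}\label{rem:line}
The sheaf $L_n$ is automatically a line bundle on $X^{(n)}$. Indeed, if $f\alpha=0$ on $X^{(n)}$, then $f\,dt\wedge\alpha\equiv0\pmod{t^{n+1}}$. The prime $t$ does not divide $dt\wedge\alpha$, because $\overline\alpha\neq0$, so $t^{n+1}$ divides $f$. In particular, these extensions are the same as the integrable twisted $1$-forms, up to units, of \cite[Definition 2.7]{PV}. If $L_n$ extends $L_{n-1}$, the surjection of line bundles $L_n|_{X^{(n-1)}}\to L_{n-1}$ is an isomorphism.
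\end{remark}

\subsection{Unobstructed and persistent singularities}

The following are Definitions 3.9 and 2.17 of \cite{PV}.

\begin{definition}
A singularity $p$ of $\F$ is \emph{unobstructed} if, for all $n\geqslant1$, every extension of order $n-1$ of the holomorphic germ of $\F$ at $p$ is extended by one of order $n$.
\end{definition}

\begin{definition}
The \emph{ideal of persistent singularities} $\I_{\Per}\subseteq\OO_X$ has stalks
\[
\I_{\Per,p}=\{h\in\OO_{X,p} \,:\, h\,d\omega\in\omega\wedge\Omega^1_{X,p}\},
\]
where $\omega$ is any generator of $L_0$ at $p$.
\end{definition}

\section{Infinitesimal extensions of foliations}\label{sec:inf}

In this section we fix $n\geqslant 1$ and an extension $L_{n-1}$ of order $n-1$ of $\F$. All congruences are modulo $t^n$.

\subsection{Extensions and liftings}\label{sec:liftings}

We first show that the terms divisible by $t^n$ can be ignored when testing integrability on $X^{(n)}$.

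\begin{lemma}\label{lem:int}
A $1$-form $\alpha$ with $\overline\alpha\ne0$ is integrable on $X^{(n)}$ if and only if $\alpha\wedge d\alpha\equiv0$.
\end{lemma}

\begin{proof}
The condition is clearly necessary. Conversely, suppose that $\alpha\wedge d\alpha=t^n\gamma$. By \eqref{eq:b} it suffices to prove that $\overline\gamma=0$, and this can be checked on the dense open subset of $X$ where $\alpha$ does not vanish. Near such a point, contraction with a vector field $v$ satisfying $\alpha(v)=1$ gives $d\alpha\equiv\alpha\wedge i_vd\alpha$. Hence
\[
dt^n\wedge\gamma\equiv d(t^n\gamma)=d\alpha\wedge d\alpha\equiv0,
\]
and $\overline\gamma=0$ by \eqref{eq:a}.
\end{proof}

Let $\alpha$ be a $1$-form inducing a local generator of $L_{n-1}$, and put $\omega=\overline\alpha$. As $\alpha$ is integrable on $X^{(n-1)}$, we can write
\[
\alpha\wedge d\alpha\equiv dt^n\wedge\beta
\]
for some $2$-form $\beta$, and we can take $\beta=0$ if $\alpha$ is integrable on $X^{(n)}$. The $1$-forms that agree with $\alpha$ on $X^{(n-1)}$ are exactly the forms
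\begin{equation}\label{eq:alpha'}
\alpha'=\alpha+d(ht^n)+t^n\theta,\qquad h\in\OO_Y,\quad\theta\in\Omega^1_Y .
\end{equation}

\begin{lemma}\label{lem:eq}
The form $\alpha'$ is integrable on $X^{(n)}$ if and only if
\begin{equation}\label{eq:main}
\overline\beta+\overline h\,d\omega=\omega\wedge\overline\theta .
\end{equation}
\end{lemma}

\begin{proof}
We have
\[
\alpha'\wedge d\alpha'\equiv(\alpha+h\,dt^n)\wedge(d\alpha+dt^n\wedge\theta)\equiv dt^n\wedge(\beta+h\,d\alpha-\alpha\wedge\theta).
\]
Now apply Lemma \ref{lem:int} and \eqref{eq:a}.
\end{proof}

\begin{definition}
A \emph{lifting} of $L_{n-1}$ over an open subset of $X$ is an $\OO_Y$-linear map
\[
s\colon L_{n-1}\longrightarrow\Omega^1_Y/I^n\Omega^1_Y,
\]
defined on that subset, whose composition with the projection to $\Omega^1_{X^{(n-1)}}$ is the inclusion. It is \emph{integrable} if, near each point, it sends one (equivalently, every) generator of $L_{n-1}$ to the class of a form that is integrable on $X^{(n)}$. We call such a form a \emph{representative} of $s$.
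\end{definition}

\begin{proposition}\label{prop:glue}
If $L_{n-1}$ has an integrable lifting $s$ over $X$, then there is an extension $L_n$ of order $n$ that extends $L_{n-1}$.
\end{proposition}

\begin{proof}
Let $\alpha$ and $\alpha'$ be representatives of $s$ at the same point. After multiplying one of them by a unit, we have $\alpha'=\alpha+t^n\theta$. Equation \eqref{eq:main} with $\beta=0$ and $h=0$ gives $\omega\wedge\overline\theta=0$, so $\overline\theta=\overline g\,\omega$ for some function $g$. Applying \eqref{eq:b} to $\theta-g\alpha$ we get
\[
\alpha'=(1+gt^n)\,\alpha\quad\text{on }X^{(n)}.
\]
Thus all representatives at a point generate the same submodule of $\Omega^1_{X^{(n)}}$. These submodules glue to the required $L_n$.
\end{proof}

\subsection{Obstructions and persistent singularities}

By \eqref{eq:conormal}, the liftings over an open set are obtained from any one of them by adding the sections of
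\[
\sHom(L_{n-1},I^n/I^{n+1})=\sHom(L_0,I^n/I^{n+1})=N_\F\otimes N_{X/Y}^{\otimes -n}.
\]
It remains to see which of them are integrable, and this is again read off from \eqref{eq:main}.

\begin{proposition}\label{prop:torsor}
Suppose that the singularities of $\F$ are unobstructed.
\begin{enumerate}
\item Every point $p\in X$ has a neighborhood over which $L_{n-1}$ has an integrable lifting.
\item Let $s$ be an integrable lifting and $\sigma$ a section of $N_\F\otimes N_{X/Y}^{\otimes -n}$ over the same open set. Then $s+\sigma$ is integrable if and only if $\sigma$ is a section of $\I_{\Per}\otimes N_\F\otimes N_{X/Y}^{\otimes -n}$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $\alpha$ induce a generator $e$ of $L_{n-1}$ at $p$. It suffices to solve \eqref{eq:main} at $p$, for then $e\mapsto\alpha'$ defines an integrable lifting near $p$. In other words, we need
\begin{equation}\label{eq:member}
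\overline\beta\in\OO_{X,p}\,d\omega+\omega\wedge\Omega^1_{X,p}.
\end{equation}

Suppose first that $\omega(p)\neq0$. From $\alpha\wedge dt^n\wedge\beta\equiv\alpha\wedge\alpha\wedge d\alpha=0$ and \eqref{eq:a} we get $\omega\wedge\overline\beta=0$. Hence $\overline\beta=\omega\wedge i_v\overline\beta$ for any vector field $v$ on $X$ with $\omega(v)=1$.

If $\omega(p)=0$, the hypothesis provides a holomorphic germ of extension of order $n$ extending $L_{n-1}$. A suitable generator of it agrees with $\alpha$ on $X^{(n-1)}$, so it has the form \eqref{eq:alpha'}. By Lemma \ref{lem:eq}, condition \eqref{eq:member} holds over the analytic local ring. In the algebraic case this ring is faithfully flat over $\OO_{X,p}$ \cite{Ser}, so \eqref{eq:member} holds over $\OO_{X,p}$ as well.

(2) We work at a point. Let $e$ be a generator of $L_{n-1}$, let $\alpha$ be a representative of $s$ with class $s(e)$, and write $\sigma(e)=ht^n$. The forms in the class $(s+\sigma)(e)$ are the forms \eqref{eq:alpha'} with this $h$ and arbitrary $\theta$. By Lemma \ref{lem:eq} with $\beta=0$, one of them is integrable on $X^{(n)}$ if and only if $\overline h\,d\omega\in\omega\wedge\Omega^1_X$, that is, $\overline h\in\I_{\Per}$.
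\end{proof}

\section{Formal and algebraic extensions}\label{sec:alg}

We begin with the formal statement, which is \cite[Theorem 4.1]{PV} and needs no Lefschetz condition.

\begin{theorem}\label{thm:formal}
Suppose that the singularities of $\F$ are unobstructed and that
\[
H^1\big(X,\I_{\Per}\otimes N_\F\otimes N_{X/Y}^{\otimes -n}\big)=0\qquad\text{for all }n\geqslant1.
\]
Then $\F$ has extensions $L_n$ of all orders, each extending the previous one.
\end{theorem}

\begin{proof}
Assume that $L_{n-1}$ has been constructed. By Proposition \ref{prop:torsor} it has integrable liftings $s_i$ over the members of an open cover of $X$, and the differences $s_i-s_j$ form a cocycle with values in $\I_{\Per}\otimes N_\F\otimes N_{X/Y}^{\otimes -n}$. By hypothesis, $s_i-s_j=\sigma_i-\sigma_j$ for some sections $\sigma_i$ of this sheaf. The liftings $s_i-\sigma_i$ glue, and they are integrable by Proposition \ref{prop:torsor}(2). Proposition \ref{prop:glue} now gives $L_n$.
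\end{proof}

We recall Grothendieck's conditions \cite[Expos\'e X]{SGA2}. As in the proof of \cite[Theorem 4.3]{PV}, they refer to Zariski neighborhoods of $X$; in the analytic case these are complements of closed analytic subsets. A hat denotes formal completion along $X$.

\begin{definition}\label{def:leff}
The condition $\Lef(X,Y)$ holds if $H^0(U,E)\to H^0(\widehat Y,\widehat E)$ is bijective for every Zariski open $U\supseteq X$ and every vector bundle $E$ on $U$. The condition $\Leff(X,Y)$ holds if, in addition, every vector bundle on $\widehat Y$ is isomorphic to $\widehat E$ for some such $U$ and $E$.
\end{definition}

\begin{proof}[Proof of Theorem \ref{main}]
Take the extensions $L_n$ of Theorem \ref{thm:formal}. By Remark \ref{rem:line} they form a compatible system of line bundles, so $\varprojlim L_n$ is a line bundle on $\widehat Y$. The maps
\[
L_n\subseteq\Omega^1_{X^{(n)}}\longrightarrow\Omega^1_Y/I^n\Omega^1_Y
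\]
given by reduction modulo $t^n$ are compatible, and define a morphism $\varprojlim L_n\to\widehat{\Omega^1_Y}$. By $\Leff(X,Y)$, its source is the completion of a line bundle $L$ on a Zariski open $U\supseteq X$. By $\Lef(X,Y)$ applied to $L^\vee\otimes\Omega^1_U$, the morphism is the completion of some $\varphi\colon L\to\Omega^1_U$.

Let $\alpha$ be the image under $\varphi$ of a generator of $L$ at a point of $X$. For each $n\geqslant1$ it is congruent modulo $t^n$ to a generator of $L_n$, so it induces a generator of $L_{n-1}$. It follows that $\overline\alpha$ generates $L_0$, and that $\alpha\wedge d\alpha$ is divisible by every power of $t$ and therefore vanishes. Since $U$ is connected, the twisted form $\varphi$ is integrable on all of $U$. A common factor of the coefficients of $\alpha$ restricts to a common factor of those of $\overline\alpha$, so it is a unit. Hence the saturation of $\varphi(L)$ agrees with $\varphi(L)$ along $X$, and it is a foliation on $U$ that restricts to $\F$.

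It remains to pass from $U$ to $Y$. In the algebraic case, $\varphi$ is generically a rational $1$-form on $Y$, and clearing denominators and common factors locally gives the foliation on $Y$. In the analytic case, note that $Y\setminus U$ contains no divisor $D$. Otherwise $\Lef(X,Y)$, applied to $\OO_Y(-D)$, would give a holomorphic function on $Y$ vanishing on $D$ and equal to $1$ near $X$. By Levi's theorem, meromorphic functions on a complex manifold extend across analytic subsets of codimension at least $2$ \cite[Chapter 9]{GR}. So in each chart of $Y$ the ratios of the coefficients of $\varphi$ extend meromorphically, and we conclude in the same way.
\end{proof}

\end{document}
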